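\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\slk}{\mathrm{sl}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\step}[2]{\par\medskip\noindent\textsc{Step #1:} \textit{#2}\par\smallskip}

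\begin{document}

\title{Injective fusions, quasipositivity, and Lagrangian sliceness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breen and Zupan proved that a transverse knot with $\slk=-1$ is quasipositive, and a Legendrian knot with $\tb=-1$ is Lagrangian slice, provided that it bounds a star-shaped ribbon disk. We prove both statements for every knot obtained from the unknot by a sequence of \emph{injective fusions}. This class contains the boundaries of all ribbon disks with at most one slit in each region, all simple-ribbon knots, and all knots of ribbon number at most three. The results follow from a theorem about links of arbitrary slice genus, which also shows that injective fusion never raises the maximal self-linking number and never lowers the braid index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Every transverse representative $\T\subset(S^3,\xi_\st)$ of an oriented link $K$ obeys Rudolph's \emph{slice-Bennequin inequality} \cite{Rud93}
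\begin{equation}\label{eq:sb}
\slk(\T)\le-\chi_4(K),
\end{equation}
where $\chi_4(K)$ is the largest Euler characteristic of a smooth oriented surface in $B^4$ with boundary $K$ and no closed components. Equality holds when $\T$ is \emph{quasipositive}, meaning transversely isotopic to the closure of a quasipositive braid. Whether equality forces quasipositivity is part of Problem 1.70 in the K3 list \cite{K3}. For slice knots there is a Legendrian counterpart, due to Cornwell, Ng, and Sivek \cite{CNS}. Breen and Zupan \cite{BZ} formulated both questions for individual representatives.

\begin{conjecture}\label{conj:T}
A smoothly slice transverse knot in $(S^3,\xi_\st)$ with $\slk=-1$ is quasipositive.
\end{conjecture}

\begin{conjecture}\label{conj:L}
A smoothly slice Legendrian knot in $(S^3,\xi_\st)$ with $\tb=-1$ bounds a Lagrangian disk in $B^4$.
\end{conjecture}

Two recent results bear on these questions. Iida and Suzuki \cite{IS} showed that if $\slk(\T)=-\chi(F)$ for a Seifert surface $F\subset S^3$, then the link type of $\T$ is strongly quasipositive; the only slice knot to which this applies is the unknot. Breen and Zupan \cite{BZ} proved Conjectures \ref{conj:T} and \ref{conj:L} for knots that bound \emph{star-shaped} ribbon disks. Such a disk consists of a central disk and $n$ outer disks, each joined to the center by a band. Each band pierces one outer disk, each outer disk is pierced once, and the center is not pierced at all.

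We relax this hypothesis in three ways. The star may be replaced by any tree, the center may be pierced any number of times, and the construction may be iterated.

\begin{definition}\label{def:fusion}
Let $K_0\subset S^3$ be an oriented link, and let $D_1,\dots,D_n$ be disjoint oriented disks in $S^3-K_0$. Let $K$ be obtained from $K_0\cup\partial D_1\cup\dots\cup\partial D_n$ by oriented surgery along disjoint bands $b_1,\dots,b_n$. We call $K$ an \emph{injective fusion} of $K_0$ if
\begin{enumerate}
\item the graph with one vertex for $K_0$, one vertex for each disk, and one edge for each band is a tree, and
\item the interior of $D_i$ meets $b_1\cup\dots\cup b_n$ in a single ribbon arc, which lies in $b_i$.
\end{enumerate}
We write $\I$ for the class of knots obtained from the unknot by finitely many injective fusions.
\end{definition}

The bands may be knotted and twisted, and they may link $K_0$ and one another arbitrarily. The word ``injective'' is borrowed from the theory of labeled oriented trees \cite{How,HR}, where it describes the analogous condition on ribbon presentations.

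\begin{mainthm}\label{thm:A}
Let $\T\subset(S^3,\xi_\st)$ be a transverse knot whose knot type lies in $\I$. If $\slk(\T)=-1$, then $\T$ is quasipositive.
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $\Lambda\subset(S^3,\xi_\st)$ be a Legendrian knot whose knot type lies in $\I$. If $\tb(\Lambda)=-1$, then $\Lambda$ is Lagrangian slice.
\end{mainthm}

In particular, the conjecture of Cornwell, Ng, and Sivek holds throughout $\I$. Besides the knots treated in \cite{BZ}, this class contains all knots of ribbon number at most three. It also contains all the simple-ribbon knots of Kishimoto, Shibuya, and Tsukamoto \cite{KST,KSTI}. The determinant shows that the extension is a proper one. For a knot bounding a star-shaped disk, $\sqrt{\det}$ is a product of numbers $2^m-1$ \cite[\S1]{BZ}, whereas every odd square is the determinant of a knot to which Theorem \ref{thm:A} applies (Proposition \ref{prop:det}). We do not settle the conjectures for arbitrary ribbon knots.

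Both theorems come from the following relative statement, in which nothing is assumed to be slice.

\begin{mainthm}\label{thm:C}
Let $K$ be an injective fusion of an oriented link $K_0$, and let $\T$ be any transverse representative of $K$. Then $K_0$ has a transverse representative $\T_0$ such that
\begin{enumerate}
\item $\slk(\T_0)\ge\slk(\T)$, and
\item if $\slk(\T_0)=\slk(\T)$ and $\T_0$ is quasipositive, then $\T$ is quasipositive.
\end{enumerate}
\end{mainthm}

This gives cases of \cite[Problem 1.70]{K3} in every slice genus. Write $\overline{\slk}$ for the maximal self-linking number and $b$ for the braid index.

\begin{maincor}\label{cor:D}
Let $K$ be obtained from an oriented link $K_0$ by finitely many injective fusions.
\begin{enumerate}
\item We have $\overline{\slk}(K)\le\overline{\slk}(K_0)$ and $b(K)\ge b(K_0)$.
\item If every transverse representative of $K_0$ with equality in \eqref{eq:sb} is quasipositive, then the same is true of $K$. This applies whenever $K_0$ is a fibered knot whose slice genus equals its Seifert genus.
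\end{enumerate}
\end{maincor}

The proof of Theorem \ref{thm:C} has a three-dimensional part and a four-dimensional part.

\subsection{Cutting ribbon surfaces}
Around each ribbon singularity there is a small unknot $c$, whose spanning disk is pierced twice by $\T$. These unknots make up the derivative link used in \cite{BZ0,BZ}. We show that for any transverse realization of $c$, the band through $c$ can be cut so that the total self-linking number changes by exactly $\slk(c)$. In an injective fusion, cutting all the bands leaves $K_0$ together with $n$ unknots, and those unknots are again isotopic to the curves $c$ in the complement of $\T$. If the curves $c$ were realized with maximal total self-linking number, the new realization can do no better, and part (1) follows.

The idea of counting each singularity once from each of its two sheets is taken from \cite[\S6]{BZ}. The extremal argument replaces the case analysis of dividing sets carried out there.

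\subsection{Removing symplectic surfaces}
For part (2), we delete from $B^4$ a neighborhood of a symplectic surface bounded by $\T_0$, as Mark and Tosun \cite{MT} do for disks. In the boundary of what remains, $\T_0$ spans an embedded surface which the bands do not pierce. This reduces the problem to ribbon disks in which each region is pierced at most once, now in the boundary of a general Liouville domain. We handle those by induction on the number of singularities.

\subsection{Organization}
Section \ref{sec:background} fixes conventions and recalls standard facts. The cutting argument is in Section \ref{sec:cut}, the induction for disks in Section \ref{sec:disks}, and the removal of symplectic surfaces in Section \ref{sec:remove}. The results above are proved in Section \ref{sec:fusion}. Section \ref{sec:examples} describes knots in $\I$.

\section{Background}\label{sec:background}

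Throughout, $(Y,\xi=\ker\alpha)$ is a closed $3$-manifold with a positive cooriented contact structure. Transverse links are oriented so that $\alpha$ is positive on them. A surface has \emph{transverse boundary} if its boundary, with the boundary orientation, is a transverse link in this sense. A general reference is \cite{Gei}.

\subsection{Ribbon surfaces and their defect}
A \emph{ribbon surface} is a compact oriented surface $F$ without closed components, immersed in $Y$, whose self-intersections are disjoint transverse double arcs $\gamma_i$ of the following kind. One preimage $\gamma_i^+$ is properly embedded in $F$, and the other, $\gamma_i^-$, lies in the interior of $F$. We call the $\gamma_i^\pm$ \emph{singular arcs}, and $\gamma_i^-$ a \emph{slit}. The \emph{regions} of $F$ are the pieces obtained by cutting along all the $\gamma_i^+$. A subsurface that misses the slits is embedded.

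Let $F$ be any compact oriented immersed surface, with area form $\Omega$, and put $\beta=\alpha|_F$. The characteristic foliation is directed by the vector field $X$ with $\iota_X\Omega=\beta$. The boundary is transverse exactly when $X$ points outward along it. A zero of $X$ is positive or negative according to the sign of $d\beta$ there. For a generic foliation, let $e_\pm$ and $h_\pm$ be the numbers of elliptic and hyperbolic zeros of each sign.

\begin{definition}
Suppose $\partial F$ is piecewise smooth and contains no zero of $X$. The \emph{defect} of $F$ is $\df(F)=h_--e_-$, computed after a generic perturbation.
\end{definition}

The defect is minus the total index of the negative zeros. It is therefore additive when $F$ is cut along curves that avoid the zeros. It is also unchanged by deformations of the immersion, or of $\xi$, during which no zero appears on $\partial F$.

A ribbon surface $F$ has a neighborhood that retracts to a graph, so $\xi$ has a nowhere zero section $v$ there. For a null-homologous transverse link $L$ in this neighborhood, put $\slk(L)=\lk(L,L^v)$, where $L^v$ is the pushoff along $v$. If $F$ has transverse boundary, then
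\begin{equation}\label{eq:defect}
\slk(\partial F)=-\chi(F)-2\,\df(F).
\end{equation}
For embedded $F$ this is the sum of the familiar formulas $\slk=-(e_+-h_+)+(e_--h_-)$ and $\chi=(e_+-h_+)+(e_--h_-)$; see \cite[\S4.6]{Gei}. The first of these computes the twisting of $v$ relative to $F$ along $\partial F$, and as such it holds for immersions. The linking number differs from this twisting by the signed number of points where $\partial F$ pierces $F$. That number is zero, because the two ends of a slit have opposite signs.

\subsection{Liouville surfaces}

\begin{definition}
For transverse links $\T_\pm\subset Y$, write $\T_-\prec\T_+$ if there are a compact oriented embedded surface $C\subset Y$ with $\partial C=\T_+\sqcup(-\T_-)$ and a contact form $\alpha$ for $\xi$ with $d\alpha|_C>0$. When $\T_-=\emptyset$ we call $C$ a \emph{Liouville surface}.
\end{definition}

Positive functions on $C$ extend to $Y$, so the condition depends only on the characteristic foliation. Pages of supporting open books are Liouville surfaces. A Liouville surface has no negative zeros, and so has defect $0$. We will use the identity
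\begin{equation}\label{eq:rescale}
d(e^g\beta)=e^g\bigl(d\beta+X(g)\,\Omega\bigr).
\end{equation}

\begin{lemma}\label{lem:collar}
Let $F$ have transverse boundary. Let $U$ be a collar of $\partial F$ foliated by leaves that run across it, and let $U'$ be a strictly smaller closed collar. Then for some function $g$, the form $d(e^g\beta)$ is positive on $U'$ and wherever $d\beta$ is positive.
\end{lemma}

\begin{proof}
Take $g=0$ outside $U$, with $X(g)\ge0$ everywhere and $X(g)$ large on $U'$, and apply \eqref{eq:rescale}.
\end{proof}

The next lemma is the main step in Eliashberg's proof of the Bennequin inequality. We only add the observation that it can be performed in the presence of a link.

\begin{lemma}[\cite{Eli92}]\label{lem:elim}
Let $\Delta$ be an embedded disk with transverse boundary in a tight contact manifold. Let $L$ be a possibly empty link meeting $\operatorname{int}\Delta$ transversally in finitely many points. There is an ambient isotopy that preserves $L$ and is supported arbitrarily near a compact subset of $\operatorname{int}\Delta$, after which
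\begin{enumerate}
\item the foliation of $\Delta$ is Morse--Smale, without closed leaves or negative elliptic points, and
\item the points of $L\cap\operatorname{int}\Delta$ lie on distinct leaves, each of which flows out to $\partial\Delta$.
\end{enumerate}
In particular $\df(\Delta)\ge0$. If $\df(\Delta)=0$, the resulting disk is a Liouville surface.
\end{lemma}

\begin{proof}
A $C^\infty$-small perturbation makes the foliation Morse--Smale and puts the points of $L$ on distinct nonsingular leaves that are not separatrices. Tightness excludes closed leaves. It also implies that any negative elliptic point is joined by a separatrix to a negative hyperbolic point; see \cite{Eli92} or \cite[\S4.6]{Gei}. The elimination lemma cancels such a pair by an isotopy supported arbitrarily near that separatrix, hence away from $L$. Repeating these steps gives (1). There are now no sinks, so (2) follows from the Poincar\'e--Bendixson theorem.

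We are left with $\df(\Delta)=h_-\ge0$. If $h_-=0$, then $d\beta>0$ at every zero. A Morse--Smale field without closed orbits admits a function $g$ with $X(g)>0$ away from its zeros. By \eqref{eq:rescale}, $d(e^{Mg}\beta)>0$ for large $M$.
\end{proof}

\subsection{Symplectic surfaces}
A \emph{Liouville domain} $(W,\lambda)$ is a compact $4$-manifold on which $\omega=d\lambda$ is symplectic, and whose Liouville field points outward along $Y=\partial W$. The contact structure $\ker\lambda|_Y$ is tight \cite{Gro,Eli90}. We say that a transverse link $\T\subset Y$ \emph{bounds in $W$} if it is the oriented boundary of a properly embedded symplectic surface. The empty link bounds.

Corners of symplectic surfaces can be rounded. Suppose that one symplectic piece arrives at a curve in the direction $u_0$ and another leaves it in the direction $u_1$, with compatible orientations. Then $\omega(u_0,w)$ and $\omega(u_1,w)$ are both positive for a suitably oriented tangent $w$ to the curve, and so is $\omega(u,w)$ for every convex combination $u$ of $u_0$ and $u_1$.

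We may thus extend a symplectic surface by the cylinder over its boundary in the completion $W\cup([0,\infty)\times Y)$, and pull the result back into $W$ by the Liouville flow. Consequently our surfaces may be taken cylindrical near the boundary, and whether $\T$ bounds depends only on the completion.

\begin{lemma}\label{lem:lift}
If $\T_-\prec\T_+$ in $\partial W$ and $\T_-$ bounds in $W$, then $\T_+$ bounds in $W$.
\end{lemma}

\begin{proof}
Let $C$ and $\alpha$ be as in the definition of $\prec$. After multiplying by a constant, $\alpha=e^f\lambda|_Y$ with $f>0$. The graph of $f$ over $C$ is symplectic in $[0,\infty)\times Y$. Join it to a surface bounded by $\T_-$ using the cylinder over $\T_-$, and continue it upward by the cylinder over $\T_+$. Round the corners and pull back into $W$.
\end{proof}

\begin{theorem}[Rudolph \cite{Rud83a}, Boileau--Orevkov \cite{BO}]\label{thm:BO}
A transverse link in $(S^3,\xi_\st)$ is quasipositive if and only if it bounds in the standard symplectic $B^4$.
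\end{theorem}

See \cite[\S2]{EG} for this transverse formulation. By the remarks above, $B^4$ may be replaced by any star-shaped domain in $\R^4$, whose boundary we identify radially with $S^3$.

\section{Cutting ribbon surfaces}\label{sec:cut}

In this section $(Y,\xi)$ is tight, and $F\subset Y$ is a ribbon surface with transverse boundary $\T$. Ambient isotopies that preserve $\T$ do not change $\df(F)$. We keep the same names for objects moved by such isotopies.

A \emph{crossing disk} for a singularity $\gamma$ is a disk $\Delta\subset\operatorname{int}F$ which contains $\gamma^-$ in its interior and meets no other singular arc. A \emph{strip} about $\gamma^+$ is a regular neighborhood $B$ of $\gamma^+$ which meets no other singular arc, and whose two frontier arcs join $\partial F$ tangentially. Thus $\overline{F-B}$ is a ribbon surface with smooth boundary.

\begin{lemma}[Cutting one band]\label{lem:cut}
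Let $\Delta$ be a crossing disk for $\gamma$ with transverse boundary. After an ambient isotopy that preserves $\T$ and fixes $\partial\Delta$, there is a strip $B$ about $\gamma^+$ such that $\overline{F-B}$ has transverse boundary and
\[
\df(B)=-\df(\Delta).
\]
Both $B$ and the support of the isotopy can be confined to any neighborhood of $\Delta$ in $Y$.
\end{lemma}

\begin{proof}
The link $\T$ meets $\Delta$ at the two ends of $\gamma$, positively at one end $p_+$ and negatively at the other end $p_-$.

\step{1}{Find a transverse curve through $p_+$ and $p_-$.}

Apply Lemma \ref{lem:elim} with $L=\T$, so that $p_+$ and $p_-$ flow to distinct points of $\partial\Delta$. Push each point of $\partial\Delta$ backward along its leaf, for a positive time that depends smoothly on the point. With a suitable choice of times we obtain an embedded circle $c\subset\operatorname{int}\Delta$ through $p_+$ and $p_-$. It is transverse to the foliation and transversely isotopic to $\partial\Delta$. Write $c=c_1\cup c_2$, where $c_1$ runs from $p_+$ to $p_-$ and $c_2$ runs from $p_-$ to $p_+$.

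\step{2}{Move the band and cut it.}

Thicken $\Delta$ to $\Delta\times[-1,1]$ so that this set meets $F$ in $(\Delta\times\{0\})\cup(\gamma\times[-1,1])$ and meets $\T$ in $\{p_+,p_-\}\times[-1,1]$. Arrange that $\T$ runs upward at $p_+$ and downward at $p_-$. For small $\ve>0$, the arcs $c_1\times\{-\ve\}$ and $c_2\times\{\ve\}$ are positively transverse to $\xi$.

Any two embedded arcs from $p_+$ to $p_-$ in $\operatorname{int}\Delta$ are related by a compactly supported isotopy fixing $p_\pm$. We use such isotopies level by level. As the level increases from $-1$ to $0$, move $\gamma$ to $c_1$, hold it there near level $-\ve$, and then undo the motion. Between levels $0$ and $1$, do the same with $c_2$, holding it near level $\ve$. This is the end result of an ambient isotopy that fixes $\T$ and $\Delta\times\{0\}$.

Remove the part of the new band between levels $-\ve$ and $\ve$. The boundary of the lower remaining part goes up $\T$ at $p_+$, along $c_1\times\{-\ve\}$, and down $\T$ at $p_-$. The boundary of the upper part comes down at $p_-$, follows $c_2\times\{\ve\}$, and goes up at $p_+$. All of these arcs are positively transverse, so the four corners can be rounded within $F$ keeping the boundary transverse. This defines $B$. Put $\T'=\partial(\overline{F-B})$.

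\step{3}{Compute the defect.}

Fix one section $v$ of $\xi$ near $F\cup(\Delta\times[-1,1])$, and use it for all self-linking numbers. The singular transverse link $\T\cup c$ has double points at $p_\pm$. Near each of them, both branches lie in the surface $\Pi=c\times[-1,1]$. Up to transverse isotopy, $\T'$ is obtained by smoothing both double points within $\Pi$, compatibly with the orientations.

Let $c'$ be $c$ pushed slightly outward in $\Delta$, so that it encloses $p_+$ and $p_-$. Then $\lk(\T,c')=0$, and hence
\[
\slk(\T\cup c')=\slk(\T)+\slk(\partial\Delta).
\]
Pushing $c$ outward rather than inward at $p_\pm$ changes its linking number with $\T$ by $\pm1$. So $\T\cup c'$ resolves $p_+$ into a positive crossing and $p_-$ into a negative crossing. Since $\xi\ne T\Pi$ at $p_\pm$, we may homotope $v$ to be transverse to $\Pi$ near these points. There $v$ is the blackboard framing for the projection to $\Pi$, and smoothing a crossing of sign $\pm1$ changes the self-linking number by $\mp1$. The two changes cancel, so
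\[
\slk(\T')=\slk(\T)+\slk(\partial\Delta).
\]
Apply \eqref{eq:defect} to each term. As $\chi(\overline{F-B})=\chi(F)+\chi(\Delta)$, we get $\df(\overline{F-B})=\df(F)+\df(\Delta)$. The lemma follows by additivity.
\end{proof}

\begin{proposition}\label{prop:cut}
Let $\gamma_1,\dots,\gamma_n$ be some of the singularities of $F$. Suppose that when $F$ is cut along $\gamma_1^+,\dots,\gamma_n^+$, the piece containing $\gamma_i^-$ is a disk that contains no other slit of $F$, for each $i$. Then after an ambient isotopy preserving $\T$, there are disjoint strips $B_i$ about the $\gamma_i^+$ such that
\[
\overline{F-(B_1\cup\dots\cup B_n)}=F_0\sqcup R_1\sqcup\dots\sqcup R_n
\]
has transverse boundary and $\df(F_0)\le\df(F)$. Here $R_i$ is the component containing $\gamma_i^-$, and $F_0$ is the union of the other components.
\end{proposition}

\begin{proof}
By a \emph{position} we mean the image of $F$ under an ambient isotopy preserving $\T$, together with crossing disks $\Delta_1,\dots,\Delta_n$ for $\gamma_1,\dots,\gamma_n$ that have transverse boundary. Positions exist, because any oriented link in $Y-\T$ can be made transverse by an isotopy supported away from $\T$. By Lemma \ref{lem:elim}, $\sum_i\df(\Delta_i)$ is a nonnegative integer. Choose a position in which it takes its least value $m$.

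Apply Lemma \ref{lem:cut} in disjoint neighborhoods of the $\Delta_i$. This gives strips whose complement has transverse boundary, and
\begin{equation}\label{eq:sum}
\df(F)=\df(F_0)+\sum_{i=1}^n\df(R_i)-m.
\end{equation}
It remains to show that $\sum_i\df(R_i)\ge m$.

The only slits in $\bigcup_iR_i$ are $\gamma_1^-,\dots,\gamma_n^-$, and their partners lie in the strips. Therefore the $R_i$ are disjointly embedded disks, and $\operatorname{int}R_i$ meets $\T$ only at the ends of $\gamma_i$. Remove a thin collar from $R_i$ to obtain a disk $R_i'$ with transverse boundary and the same defect. A small crossing disk for $\gamma_i$ can be expanded inside $\operatorname{int}R_i$ until it equals $R_i'$, keeping a neighborhood of $\gamma_i^-$ fixed. The moving parts of these $n$ isotopies avoid $\T$ and one another, so they extend to an ambient isotopy fixing $\T$. The image of $F$ under this isotopy, with the crossing disks $R_1',\dots,R_n'$, is a position. By minimality, $\sum_i\df(R_i)\ge m$.
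\end{proof}

\section{Injective ribbon disks}\label{sec:disks}

A ribbon surface is an \emph{injective disk system} if each of its components is a disk and each of its regions contains at most one slit. In this section we show that the boundary of such a system bounds symplectically whenever the defect vanishes. The induction uses the following way of splitting a ribbon surface across a Liouville subsurface.

\begin{lemma}[Splitting]\label{lem:split}
Let $F$ be a ribbon surface with transverse boundary, and let $S\subset F$ be a Liouville surface disjoint from the singular arcs. Put $P=\overline{F-S}$, and suppose that $S\cap P$ consists of disjoint arcs $I_1,\dots,I_k\subset\partial S$. Then there is a ribbon surface $E$ with transverse boundary such that
\begin{enumerate}
\item $E$ is obtained from $P$ by attaching a disk without singular arcs along each $I_j$, and then deleting a thin collar of the boundary,
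\item $\df(E)=\df(F)$, and
\item $\partial E\prec\partial F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha$ so that $\beta=\alpha|_S$ has $d\beta>0$.

\step{1}{The form $\beta$ can be changed by any exact form $dh$, where $h$ vanishes near $\partial S$.}

This is a version of Giroux's invariant neighborhood construction \cite{Gir}. The Reeb flow gives a thickening $S\times(-\ve,\ve)$ on which $\alpha=dt+\beta$, and which meets $F$ only in $S\times\{0\}$. Let $Z$ be defined by $\iota_Zd\beta=\beta$. It points outward along $\partial S$, so its flow $\varphi_s$ is defined for all $s\le0$. Choose a diffeomorphism $u\colon\R\to(-\ve,\ve)$ with $0<u'\le1$ and $u(\tau)=\tau$ near $0$, and put
\[
\psi\colon S\times\R\to S\times(-\ve,\ve),\qquad \psi(x,\tau)=\bigl(\varphi_{\log u'(\tau)}(x),\,u(\tau)\bigr).
\]
This is an embedding which is the identity on $S\times\{0\}$. Since $\varphi_s^*\beta=e^s\beta$ and $\beta(Z)=0$, we have $\psi^*\alpha=u'(\tau)(d\tau+\beta)$.

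Replace $S$ by the image under $\psi$ of the graph of $h$. This changes neither $\partial F$ nor $P$, and it creates no new singularities. The new foliation on $S$ is defined by $\beta+dh$, so $S$ is still a Liouville surface, and $\df(F)=\df(P)$ is unchanged.

\step{2}{Find disks in $S$ with transverse boundary.}

Choose disjoint arcs $J_j\subset\partial S$ with $I_j\subset\operatorname{int}J_j$. For each component $S'$ of $S$, Stokes' theorem gives
\[
\sum_{J_j\subset\partial S'}\int_{J_j}\beta<\int_{\partial S'}\beta=\int_{S'}d\beta.
\]
We can therefore choose disjoint smooth disks $N_j\subset S$ with $N_j\cap\partial S=J_j$ and $\int_{N_j}d\beta>\int_{J_j}\beta$. Indeed, by Moser's theorem, disjoint disks in a connected surface can be given any positive areas whose sum is less than the total.

Write $\partial N_j=J_j\cup a_j$. By Stokes' theorem again, $\int_{a_j}\beta>0$. Also $\beta$ is positive on $a_j$ near its ends. Hence there is a function $h$ on $a_j$, vanishing near the ends, with $\beta+dh>0$ along $a_j$. Extend these functions to one function $h$ on $S$ that vanishes near $\partial S$, and apply Step 1. Now each $N_j$ has transverse boundary.

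\step{3}{Define $E$.}

The surface $P\cup N_1\cup\dots\cup N_k$ has smooth transverse boundary. Its defect is $\df(P)=\df(F)$, because $S$ has no negative zeros. Let $U'$ be a collar of $\partial F$ that misses the slits and is thin enough for Lemma \ref{lem:collar} to apply. Delete a collar from $P\cup N_1\cup\dots\cup N_k$ to obtain $E\subset\operatorname{int}F$. If the deleted collar is thin enough, then $E$ has transverse boundary and satisfies (1) and (2), and $C=\overline{F-E}$ lies in $S\cup U'$. The surface $C$ is embedded, since it misses the slits. By Lemma \ref{lem:collar}, its foliation is defined by a form with positive exterior derivative. This proves (3).
\end{proof}

We also need an elementary move. Suppose that $\gamma^+$ cuts off a disk containing no other singular arc. Then the sheet containing $\gamma^-$ can be pushed across this disk and over its free edge. This is a regular homotopy fixed near the boundary. It removes $\gamma$ and leaves the other singularities alone. We call such a singularity \emph{trivial}.

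\begin{proposition}\label{prop:disks}
Let $W$ be a Liouville domain, and let $E\subset\partial W$ be an injective disk system with transverse boundary. If $\df(E)=0$, then $\partial E$ bounds in $W$.
\end{proposition}

\begin{proof}
We induct on the number $n$ of singularities. If $n=0$, then $E$ is a union of disjoint embedded disks. By Lemma \ref{lem:elim} each has nonnegative defect, hence defect $0$, and each can be made Liouville. So $\emptyset\prec\partial E$, and Lemma \ref{lem:lift} applies.

Let $n>0$, and apply Proposition \ref{prop:cut} to all $n$ singularities. The resulting surface $F_0$ has one component for each region without a slit. These components are embedded disks with transverse boundary, and their total defect is at most $0$. So each has defect $0$.

The components of $E$ that contain some arc $\gamma_i^+$ are divided into at least $n+1$ regions in all, and there are only $n$ slits. Hence some component $S$ of $F_0$ is adjacent to $k\ge1$ strips. The interior of $S$ is disjoint from the rest of $E$, so Lemma \ref{lem:elim} makes $S$ Liouville without moving anything else.

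Lemma \ref{lem:split} now gives a ribbon surface $E'$ with $\df(E')=0$ and $\partial E'\prec\partial E$. Its components are disks. Its regions are those of $E$, except that the region containing $S$ has been replaced by $k$ regions, each without slits and adjacent to a single arc $\gamma_i^+$. Thus $E'$ is an injective disk system with $n$ singularities, at least one of which is trivial. Removing a trivial singularity changes neither the boundary nor the defect. It also preserves injectivity, since it merges a region without slits into its neighbor. By induction $\partial E'$ bounds in $W$, and by Lemma \ref{lem:lift} so does $\partial E$.
\end{proof}

\section{Removing symplectic surfaces}\label{sec:remove}

Mark and Tosun \cite[Theorem 1.2]{MT} showed that the complement of a symplectic disk in a weak filling is again a weak filling. We need a version for surfaces of any genus in $B^4$, with a Liouville form on the complement. The form is obtained in the way that is standard for complements of divisors.

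Let $A\subset(S^3,\xi_\st)$ be a disjoint union of embedded oriented annuli, each foliated by leaves that run from one boundary circle to the other. Let $\T_0$ be the part of $\partial A$ where the leaves exit. Let $\T_1\subset\operatorname{int}A$ consist of core circles transverse to the leaves, so that $\T_1$ is transversely isotopic to $\T_0$. Let $N$ be a small open tubular neighborhood of $\T_1$, and let $A_+$ be the part of $A-N$ adjacent to $\T_0$.

\begin{lemma}\label{lem:remove}
Suppose that $\T_0$ is quasipositive, and that $A$ induces the same framing on $\T_0$ as a Seifert surface does. Then there are a star-shaped domain $W\subset\R^4$ and a Liouville domain $(W',\lambda')$, with $W'\subset W$ and $d\lambda'=\omega_\st$, such that
\begin{enumerate}
\item $\partial W'$ contains $\partial W-N=S^3-N$, and there its contact structure is as $C^\infty$-close to $\xi_\st$ as we wish, and
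\item $\T_0$ bounds a Liouville surface $S\subset\partial W'$ with $S\cap(S^3-N)=A_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first put a symplectic surface bounded by $\T_1$ in a standard tube, and then delete a thinner tube.

\step{1}{Choose coordinates.}

The characteristic foliation of a surface determines the contact structure near it \cite{Gir}. So near each component of $\T_1$ there are coordinates $(z,x,y)\in\R/\Z\times\R^2$ in which
\[
\xi_\st=\ker(dz+\rho\,d\theta),\qquad A=\{y=0\},\qquad \T_1=\{x=y=0\}.
\]
Here $\rho=(x^2+y^2)/2$ and $\theta$ is the polar angle, and the side of $A$ facing $\T_0$ is $\{\theta=0\}$. Extend $dz+\rho\,d\theta$ to a contact form $\alpha$ for $\xi_\st$. Let $W$ be the star-shaped domain on whose boundary the radial Liouville form $\lambda$ restricts to $\alpha$. By Theorem \ref{thm:BO}, $\T_1$ bounds a symplectic surface $\Sigma\subset W$, cylindrical near $\partial W$. Put $\lambda_\Sigma=\lambda|_\Sigma$.

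In a collar of $\partial W$ we have $\lambda=e^s\alpha$ with $s\le0$. After multiplying $x$ and $y$ by $e^{s/2}$, this reads $\lambda=e^sdz+\rho\,d\theta$ near $\partial\Sigma$. We have thus identified a neighborhood of the end of $\Sigma$ with a symplectic product.

Let $\ell\colon H_1(W-\Sigma)\to\Z$ be the linking number with $\Sigma$, which sends every positive meridian to $1$. The normal bundle of $\Sigma$ is trivial, and by changing a trivialization by a map $\Sigma\to S^1$ we can arrange that $\ell$ vanishes on the pushoff of $\Sigma$. On the boundary this trivialization is the Seifert framing, which by hypothesis is the framing given by our coordinates. The relative symplectic neighborhood theorem therefore extends the product to a tube
\[
V=\Sigma\times\{\rho\le\delta\},\qquad \omega_\st=d(\lambda_\Sigma+\rho\,d\theta),\qquad V\cap\partial W=\partial\Sigma\times\{\rho\le\delta\}\subset N.
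\]
The closed form $\lambda-(\lambda_\Sigma+\rho\,d\theta)$ restricts to zero on $\Sigma$ and vanishes near $\partial W$. So it equals $dg$ for a function $g$ on $V$ that vanishes near $\partial W$. Subtract from $\lambda$ the differential of a cutoff of $g$, and decrease $\delta$. We may then assume that $\lambda=\lambda_\Sigma+\rho\,d\theta$ on $V$, while $\lambda$ is unchanged near $\partial W$.

\step{2}{Delete a tube.}

The classes $2\pi\ell$ and $[d\theta]$ agree on $V-\Sigma$, so $d\theta$ extends to a closed form $\eta$ on $W-\Sigma$. For $0<\ve\ll\delta$, put $\lambda'=\lambda-\ve\eta$. On $V-\Sigma$, this form and its Liouville field are
\[
\lambda'=\lambda_\Sigma+(\rho-\ve)\,d\theta,\qquad Z'=Z_\Sigma+(\rho-\ve)\,\partial_\rho,
\]
where $Z_\Sigma$ is the Liouville field of $\lambda_\Sigma$ and equals $\partial_s$ near $\partial\Sigma$.

Let $W'=W-(\Sigma\times\{\rho<\ve/2\})$. The formula shows that $Z'$ points out of $W'$ along $\{\rho=\ve/2\}$ and along $V\cap\partial W\cap W'$. On the rest of $\partial W$ it points outward for small $\ve$, because there $\lambda'\to\lambda$ as $\ve\to0$. Round the corner $\{s=0,\ \rho=\ve/2\}$ using a short convex arc in the $(s,\rho)$-plane, contained in $\{s\le0,\ \ve/2\le\rho<\ve\}$. Along this arc the outward conormal is a nonzero, nonnegative combination of $ds$ and $-d\rho$, and both are positive on $Z'$. So $(W',\lambda')$ is a Liouville domain, and (1) holds for small $\ve$.

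\step{3}{Construct $S$.}

Let $S$ be the union of $\partial W'\cap V\cap\{\theta=0\}$ with the part of $A-V$ adjacent to $\T_0$. This is a smooth embedded surface with boundary $\T_0$. It consists of a parallel copy of $\Sigma$ in $\{\rho=\ve/2\}$, slightly shortened by the rounding, together with annuli that lead out to $\T_0$.

On the copy of $\Sigma$ we have $d\lambda'=d\lambda_\Sigma>0$. On the part of the annuli inside $V$, the form $\lambda'$ restricts to $e^sdz$, so the leaves run straight across toward $\T_0$. On the part outside $V$, the foliation is a small perturbation of that of $A$, and the same is true. By Lemma \ref{lem:collar}, $S$ is a Liouville surface.
\end{proof}

\section{Injective fusions}\label{sec:fusion}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We use the notation of Definition \ref{def:fusion}, and isotope the whole configuration so that $K=\T$. Choose a Seifert surface $G$ for $K_0$ that is disjoint from the disks $D_i$. By general position we may assume that the bands attach smoothly, and that they meet $\operatorname{int}G$ in ribbon arcs whose slits lie in $G$. Then
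\[
F=G\cup b_1\cup\dots\cup b_n\cup D_1\cup\dots\cup D_n
\]
is a ribbon surface with boundary $\T$, and $\chi(F)=\chi(G)$. Put $\gamma_i=b_i\cap\operatorname{int}D_i$. The slits of all the other singularities lie in $G$.

\step{1}{Construct $\T_0$.}

Cutting $F$ along $\gamma_1^+,\dots,\gamma_n^+$ divides each band in two. The piece containing $\gamma_i^-$ is $D_i$ with some half-bands attached. It is a disk with no other slit, so Proposition \ref{prop:cut} applies. The resulting surface $F_0$ is a copy of $G$ with half-bands attached. Retracting these half-bands shows that $\T_0=\partial F_0$ has link type $K_0$, and that $F_0$ induces the Seifert framing on it. Since $\chi(F_0)=\chi(F)$, formula \eqref{eq:defect} gives
\begin{equation}\label{eq:difference}
\slk(\T_0)-\slk(\T)=2\bigl(\df(F)-\df(F_0)\bigr)\ge0.
\end{equation}
This proves (1).

\step{2}{Replace $F_0$ by a Liouville surface.}

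Assume now that $\slk(\T_0)=\slk(\T)$ and that $\T_0$ is quasipositive. Let $P=\overline{F-F_0}$, the union of the strips $B_i$ and the disks $R_i$. By \eqref{eq:difference}, $\df(P)=0$. The components of $P$ are disks, by condition (1) of Definition \ref{def:fusion}.

Let $A$ be a collar of $\T_0$ in $F_0$, so thin that it misses the slits and its leaves run across it. Then $A$ is embedded. Its interior is disjoint in $S^3$ from $P\cup\T$, because $A$ misses the slits and every slit in $P$ has its partner in $P$. Apply Lemma \ref{lem:remove}, with $N$ disjoint from $P\cup\T$. Take the new contact structure so close to $\xi_\st$ on $S^3-N$ that $\T$ remains transverse and $\df(P)$ remains $0$.

The union $F'=S\cup P$ is a ribbon surface in $\partial W'$ with transverse boundary $\T$ and with $\df(F')=0$. The slits in $G$ have been discarded, so the singularities of $F'$ are exactly $\gamma_1,\dots,\gamma_n$. None of their singular arcs meets $S$.

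\step{3}{Construct a symplectic surface.}

Apply Lemma \ref{lem:split} to $F'=S\cup P$. We obtain a ribbon surface $E\subset\partial W'$ with $\df(E)=0$ and $\partial E\prec\T$. The components of $E$ are disks. Each region of $E$ either corresponds to some $R_i$ and contains one slit, or corresponds to an attached disk and contains none. So $E$ is an injective disk system. By Proposition \ref{prop:disks} and Lemma \ref{lem:lift}, $\T$ bounds a symplectic surface in $W'$.

The symplectic form on $W'\subset W$ is the standard one, and $\T$ lies in $\partial W$. The same surface therefore shows that $\T$ bounds in $W$. By Theorem \ref{thm:BO}, $\T$ is quasipositive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
It suffices to consider a single fusion. The first inequality in (1) is immediate from Theorem \ref{thm:C}. By the generalized Jones conjecture, proved in \cite{DP,LM}, a braid of minimal index realizes $\overline{\slk}$. Hence $\overline{\slk}(L)+\overline{\slk}(mL)=-2b(L)$ for every link $L$ with mirror image $mL$. Since $mK$ is an injective fusion of $mK_0$, the second inequality follows.

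For (2), the tree condition shows that $K$ is concordant to $K_0$, so $\chi_4(K)=\chi_4(K_0)$. Suppose $\slk(\T)=-\chi_4(K)$, and let $\T_0$ be given by Theorem \ref{thm:C}. Then
\[
-\chi_4(K_0)=\slk(\T)\le\slk(\T_0)\le-\chi_4(K_0).
\]
So equality holds, $\T_0$ is quasipositive by hypothesis, and $\T$ is quasipositive by Theorem \ref{thm:C}.

Finally, let $K_0$ be a fibered knot whose slice genus equals its Seifert genus $g$. Etnyre and Van Horn-Morris \cite{EVHM} proved that a transverse representative with $\slk=2g-1$ is transversely isotopic to the binding of an open book supporting $\xi_\st$. A page is a Liouville surface, so the binding is quasipositive by Lemma \ref{lem:lift} and Theorem \ref{thm:BO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Corollary \ref{cor:D}(2) with $K_0$ the unknot.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We deduce this as in \cite{BZ}. The knot $\Lambda$ is slice, so \eqref{eq:sb} gives $\tb(\Lambda)+|\rot(\Lambda)|\le-1$, and hence $\rot(\Lambda)=0$. The transverse pushoff of $\Lambda$ then has $\slk=-1$, and it is quasipositive by Theorem \ref{thm:A}. By \cite[Corollary 2.10]{MT}, a smoothly slice Legendrian knot with $\tb=-1$ and quasipositive pushoff is Lagrangian slice.
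\end{proof}

\section{Examples}\label{sec:examples}

We close by justifying the statements about $\I$ made in the introduction.

\begin{proposition}\label{prop:class}
The class $\I$ contains
\begin{enumerate}
\item the boundary of every injective ribbon disk, and in particular of every star-shaped one,
\item every simple-ribbon knot, and
\item every knot that bounds a ribbon disk with at most three singularities.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) An injective disk with $n$ singularities has $n+1$ regions, exactly one of which has no slit. Take the bands to be strips about the $\gamma_i^+$. Let $D_i$ be the remaining piece that contains $\gamma_i^-$, and let $K_0$ be the boundary of the piece without a slit. A star-shaped disk is the special case in which every band is attached to $K_0$.

(2) Simple-ribbon knots are obtained from the unknot by sequences of elementary simple-ribbon fusions \cite[\S1]{KSTI}. These are the injective fusions in which every band joins $K_0$ to a disk, and the bands pierce the disks in a cyclic pattern.

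(3) Remove trivial singularities, and suppose that the resulting disk is not injective. The regions and the arcs $\gamma_i^+$ form a tree in which every leaf contains a slit. Some region contains at least two slits, and there are at most three in all. So the tree is a path, with two slits at one end, one at the other, and none in between. Let $K_0$ be the boundary of the first end, let $D_1$ be the second end, and let $b_1$ be the rest of the disk, enlarged slightly to contain the arcs $\gamma_i^+$. This is an injective fusion of the unknot.
\end{proof}

\begin{proposition}\label{prop:det}
For every odd $p\ge3$ there is a knot $K_p$ that bounds an injective ribbon disk and satisfies $\overline{\slk}(K_p)=-1$ and $\det(K_p)=p^2$. If $p>5$ is a prime congruent to $5$ modulo $8$, then $K_p$ bounds no star-shaped ribbon disk and is not simple-ribbon.
\end{proposition}

\begin{proof}
For $1\le i\le p$, define $k(i)\in\{0,\dots,p-1\}$ by $2k(i)\equiv2i-1\pmod p$. The map $k$ is injective, and $k(i)\notin\{i-1,i\}$. Mark points $q_0,\dots,q_p$ in a disk, and join them to the boundary by disjoint rays. For each $i$, choose an embedded arc from $q_{i-1}$ to $q_i$ whose interior crosses the ray from $q_{k(i)}$ once and misses the other rays. Let $K_p$ be the closure of the product of the positive half-twists about these $p$ arcs. It is a knot, and this braid has $\slk=p-(p+1)=-1$.

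The associated braided surface \cite{Rud83b} is a ribbon disk with $p+1$ disks and $p$ bands. The $i$th band joins disks $i-1$ and $i$, and passes once through disk $k(i)$. This ribbon disk is injective, and $\overline{\slk}(K_p)=-1$ by \eqref{eq:sb}.

Let $M$ be the double cover of $B^4$ branched along the pushed-in disk. The Wirtinger presentation of the disk complement \cite{How} shows that $H_1(M)$ has generators $x_0,\dots,x_p$ and relations
\[
x_0=0,\qquad x_{i-1}+x_i=2x_{k(i)}\quad(1\le i\le p).
\]
Adding the last $p$ relations gives $x_p=x_0$. They are then the Fox coloring relations of the standard diagram of the $(2,p)$ torus knot, so $H_1(M)\cong\Z/p$. The manifold $M$ is a rational homology ball, and $H_1(\partial M)\to H_1(M)$ is onto because the disk is ribbon. Hence $\det(K_p)=|H_1(\partial M)|=|H_1(M)|^2=p^2$.

The square root of the determinant is a product of numbers $2^m-1$ for a knot bounding a star-shaped disk \cite[\S1]{BZ}. It is a product of numbers $2^m\pm1$ for a simple-ribbon knot, by the Alexander polynomial formula in \cite[\S1]{KSTI}. A prime $p>5$ congruent to $5$ modulo $8$ has neither form.
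\end{proof}

\end{document}
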